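# The inverse problem and Iwasawa invariants for ordinary isogeny graphs with level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Müller proved that every tectonic crater occurs in an ordinary $\ell$-isogeny graph with level structure for infinitely many $\ell$. They asked whether every volcano with a tectonic crater occurs, a problem in which $\ell$ is prescribed. We show that the answer is no, for every $\ell$ and every positive depth, and we determine exactly which volcanoes occur away from $j=0,1728$. A fixed crater occurs, at every depth, for a density-one set of primes $\ell$. For a fixed $\ell$, the craters that occur have density zero. We also determine the starting level and the $\mu$-invariant of every Lei–Müller $\mathbb Z_p$-tower, and show that $\lambda$ is bounded as $\ell$ varies.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, let $\ell\ne p$ be prime, and let $M\ge1$ be prime to $\ell$. The directed graph $G_\ell(k,M)$ has as vertices the $\bar k$-isomorphism classes of pairs $(E,P)$, where $E$ is ordinary, $j(E)\in k$, and $P\in E(\bar k)$ has order $M$. Each subgroup $C\subset E$ of order $\ell$ with $j(E/C)\in k$ gives an edge $(E,P)\to(E/C,P+C)$. For $M=Np^m$ this is the graph $G_N^m$ of [LM1].

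The *level* of a vertex is the $\ell$-adic valuation of the conductor of $\operatorname{End}E$. The level-zero vertices of a component span its *crater*, and the largest level is its *depth*. The *type* $\varepsilon$ of a component is $1$, $0$ or $-1$ according as $\ell$ is split, ramified or inert in $\operatorname{End}E\otimes\mathbb Q$. A component is *regular* if it avoids $j=0,1728$.

### Tectonic craters and volcanoes

For a finite-index subgroup (a *lattice*) $\Lambda\subset\mathbb Z^2$, let $C(\Lambda)$ be the digraph on $\mathbb Z^2/\Lambda$ with blue edges $a\to a+(1,0)$ and green edges $a\to a+(0,1)$. These are the tectonic craters of [LM1, Definition 5.1]. The parameters $(\mathfrak r,\mathfrak s,\mathfrak t,\mathfrak c)$ used there correspond to $\Lambda=\langle(\mathfrak s,-\mathfrak{ct}),(0,\mathfrak{rt})\rangle$. We take the commutation of blue and green steps, which is implicit in [LM1], as part of the definition.

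Every lattice is uniquely of the form
$$\Lambda(r,h,c)=\mathbb Z(r,r)+\mathbb Z(h-c,-c),\qquad r,h\ge1,\quad 0\le c<r.$$
Its index is $rh$, so there are $\sim\pi^2X^2/12$ lattices of index at most $X$.

To treat the three types together, we use the following data.

| $\varepsilon$ | group $I$ | steps $\Sigma$ | element $z$ |
|---|---|---|---|
| $1$ | $\mathbb Z^2$ | $(1,0),(0,1)$ | $(1,1)$ |
| $0$ | $\mathbb Z$ | $1$ | $2$ |
| $-1$ | $\mathbb Z$ | none | $1$ |

Let $\mathcal T$ be the rooted tree, truncated at depth $d$, whose root $o$ has $\ell-\varepsilon$ children and whose other vertices have $\ell$ children. For $\Lambda\subset I$ of finite index, the *volcano* $V_\varepsilon(\Lambda,\ell,d)$ has vertex set $(I/\Lambda)\times\mathcal T$ and edges
$$(a,o)\to(a+s,o),\qquad (a,x)\to(a,y),\qquad (a,y)\to(a+z,x),$$
for $s\in\Sigma$ and $y$ a child of $x$. Every regular component with an edge has this form (Proposition 5).

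### Previous results

Lei and Müller [LM1] prove two main theorems.

* **Theorem A.** For odd $p$, the non-isolated components of $G_N^m$ form $\mathbb Z_p$-towers from some level $m_0$ on.
* **Theorem B.** Every tectonic crater is a component of the crater of $G_N^1$ for infinitely many $(p,\ell,N)$.

They pose two problems: to extend Theorem B to volcanoes of positive depth, and to describe how the Iwasawa invariants of the towers vary.

Without level structure, every volcano occurs over some $\mathbb F_p$, by Bambury, Campagna and Pazuki [BCP]. Ghitza, Gupta and Kortge [GGK] treat $\mathbb F_{p^s}$ with $s$ fixed, also without level structure. With level structure, Perrin and Voloch [PV] describe craters by generalized class groups, and [LM2, Theorem A.1] extends Theorem B to oriented supersingular curves, again with $\ell$ free. To my knowledge, the problem with level structure and prescribed $\ell$ has remained open.

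Iwasawa invariants have been studied for the towers given by *constant* voltages, over volcanoes and supersingular graphs [LM3, AMMT]. I know of no determination of them for the towers of Theorem A.

### New results

A *solution* for $(\ell,\Lambda(r,h,c))$ is a pair of integers $M\ge1$ and $t$, both prime to $\ell$, satisfying three conditions.

* **(S1)** $\ell$ has order $r$ in $(\mathbb Z/M)^\times/\{\pm1\}$.
* **(S2)** $t\equiv\ell^c+\ell^{h-c}\pmod M$ and $t^2<4\ell^h-4$.
* **(S3)** Let $\alpha$ be a root of $x^2-tx+\ell^h$, and let $\theta:\mathbb Z[\alpha]\to\mathbb Z/M$ send $\alpha$ to $\ell^c$. There are no $\beta\in\mathbb Z[\alpha]$ and $n\ge2$ with $\beta^n=\pm\alpha$ and $\theta(\beta)\in\pm\ell^{\mathbb Z}$.

Since $M$ divides $\ell^r\pm1$, the existence of a solution is a finite check. Below, "positive density" means containing a set of primes of positive natural density.

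**Theorem 1 (classification).** *For a prime $\ell$ and a lattice $\Lambda$, the following are equivalent.*

1. *$C(\Lambda)$, with its colours, is the crater of a regular component of some $G_\ell(k,M)$.*
2. *$(\ell,\Lambda)$ has a solution.*
3. *There is $N$ such that, for every $d\ge0$ ($d\geq1$ if $\ell=2$), the volcano $V_1(\Lambda,\ell,d)$ is a regular component of $G_\ell(\mathbb F_p,N)$ for a positive density of primes $p$.*

*In (3) one may take $N=M$ for any solution $(M,t)$. For $\varepsilon\in\{0,-1\}$ and $d\ge1$, every $V_\varepsilon(\Lambda,\ell,d)$ occurs as in (3).*

Let $S(r)$ be the sum of the prime powers exactly dividing $r$.

**Theorem 2 (fixed crater).** *Let $\Lambda=\Lambda(r,h,c)$.*

* *(a) Statement (3) holds, with $N$ prime, for all but $O_r(X/(\log X)^2)$ primes $\ell\le X$.*
* *(b) If $h\ge2S(r)$, statement (3) holds for every prime $\ell$.*
* *(c) For every finite field $k$ and every $m\ge0$, there is $N$ prime to $p$ such that $C(\Lambda)$ is a component of $G_\ell(k,Np^m)$ for a positive density of $\ell$.*

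Part (c) contains Theorem B and refines its proof. Parts (a) and (b) use a different construction.

Call $\Lambda$ an *$\ell$-crater* if $C(\Lambda)$ is isomorphic, ignoring colours, to a component of the crater of some $G_\ell(k,M)$. Here $k$ and $M$ are arbitrary, and $j=0,1728$ are allowed. Let $R_\ell(X)$ count the $\ell$-craters of index at most $X$.

**Theorem 3 (fixed $\ell$).**

* *(a) If $\operatorname{lcm}(a,b)>(1+\ell^{a/2})^2$, then $a\mathbb Z\times b\mathbb Z$ is not an $\ell$-crater.*
* *(b) For every $\delta>0$,*
$$X^{2-\delta}\ll_\delta R_\ell(X)\ll_\ell X^2/\log X .$$
* *(c) If $\Lambda$ is not an $\ell$-crater and $d\ge1$, then $V_1(\Lambda,\ell,d)$ is not isomorphic to a component of any $G_{\ell'}(k,M)$.*

This answers the question of Lei and Müller negatively. For example, the directed $3\times5$ torus is never a crater for $\ell=2$.

For the last theorem let $p$ be odd and $N$ prime to $p\ell$. Let $C_1\leftarrow C_2\leftarrow\cdots$ be components of the graphs $G_\ell(k,Np^m)$ that are compatible under $(E,P)\mapsto(E,pP)$ and are not isolated vertices. Choose a level-zero vertex $(E,P_1)$ of $C_1$. Put $\mathcal O=\operatorname{End}E$, and let $\iota:\mathcal O[1/\ell]\hookrightarrow\mathbb Z_p$ be the action on $E(\bar k)[p^\infty]$. Set
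$$m_0=\min\{v_p(\iota(u)-1):u\in\mathcal O[1/\ell]^\times,\ uP_1=P_1\}.$$
Let $\kappa$ count spanning trees after forgetting directions.

**Theorem 4 (towers).** *Suppose $C_1$ has type $\varepsilon$, depth $d$, and $n$ vertices of level zero.*

*(a) The map $C_m\to C_1$ is an isomorphism for $m\le m_0$, and a cyclic covering of degree $p^{m-m_0}$ for $m\ge m_0$.*

*(b) In the formula $v_p(\kappa(C_{m_0+i}))=\mu p^i+\lambda i+\nu$, valid for large $i$,*
$$\mu=\begin{cases}n\,v_p(\ell+1)&\text{if }\varepsilon=-1,\ p\mid\ell+1,\ d\text{ odd},\\ n\,\bigl(2v_p(\ell+1)+v_p(d)\bigr)&\text{if }\varepsilon=-1,\ p\mid \ell+1,\ d\text{ even},\\0&\text{otherwise.}\end{cases}$$

*(c) If $\varepsilon=1$ and $d=0$, then $\lambda\le4n-1$. For fixed $k$ and $N$, only finitely many pairs $(\mu,\lambda)$ occur as $\ell$ and the tower vary.*

## 2. The structure of a component

We use the following standard facts of Deuring, Waterhouse and Kohel; see [Ko, Su, BCP], and [Le] for the last assertion of (F1).

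* **(F1)** The endomorphism rings of ordinary curves over $\bar{\mathbb F}_p$ are exactly the imaginary quadratic orders $\mathcal O$ of conductor prime to $p$ in which $p=\mathfrak p\bar{\mathfrak p}$ splits. If $p\nmid M$, then $E[M]\cong\mathcal O/M\mathcal O$ as an $\mathcal O$-module.
* **(F2)** $j(E)\in\mathbb F_{p^s}$ if and only if $\mathfrak p^s$ is principal in $\operatorname{End}E$.
* **(F3)** At level zero, the $1+\varepsilon$ kernels $E[\mathfrak l]$, with $\mathfrak l$ of norm $\ell$, preserve the level. The other kernels of order $\ell$ raise it by one. At positive level, one kernel lowers the level by one and the other $\ell$ raise it by one.

Every component contains a level-zero vertex $(E,P)$, by (F2) and (F3). Put $\mathcal O=\operatorname{End}E$. The component is regular exactly when $\mathcal O^\times=\{\pm1\}$.

Identify $I$ with the group of fractional ideals generated by the primes of $\mathcal O$ above $\ell$. Then $\Sigma$ consists of the primes of norm $\ell$, and $z=\ell\mathcal O$. In the split case either of the two primes may be labelled blue; we call the blue one $\mathfrak l$. Define
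$$\Gamma=\{u\in\mathcal O[1/\ell]^\times:uP=P\},\qquad \Lambda(E,P)=\{u\mathcal O:u\in\Gamma\}\subset I .$$

We use the usual description of isogenies by $\ell$-adic lattices. Each $\mathbb Z_\ell$-lattice $L\subset T_\ell E\otimes\mathbb Q$ determines a curve $E_L$ and an invertible $\phi_L\in\operatorname{Hom}(E,E_L)[1/\ell]$ with $\phi_L(L)=T_\ell E_L$. Put $P_L=\phi_L(P)$. We have $\operatorname{End}E_L=\mathbb Z+\ell^i\mathcal O$, where $i$ is called the level of $L$. By (F2), $j(E_L)\in k$ exactly when $i\le d$, the depth of the component.

Let $\mathcal X$ be the digraph of lattices of level at most $d$, with an edge $L\to L'$ whenever $L\subset L'$ has index $\ell$. We exclude the case $(\varepsilon,d)=(-1,0)$, which is that of an isolated vertex.

**Proposition 5.** *Let $\Lambda=\Lambda(E,P)$. The crater of the component of $(E,P)$ is the Cayley digraph of $(I/\Lambda,\Sigma)$. If $\Gamma\cap\mathcal O^\times\subset\{\pm1\}$, the component is $\mathcal X/\Gamma$. If it is regular, it is $V_\varepsilon(\Lambda,\ell,d)$.*

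The description of the crater is essentially in [LM1, PV].

*Proof.* Since $\mathcal O\otimes\mathbb Z_\ell$ is maximal, the level-zero lattices are the $\mathfrak a^{-1}T_\ell E$ with $\mathfrak a\in I$. The edges among them are the steps $\Sigma$.

A lattice $L$ of level $i>0$ has a unique overlattice $L^+$ of index $\ell$ and level $i-1$. Call $\ell L^+$ its *parent*. By (F3), this relation partitions the vertices of $\mathcal X$ into copies of $\mathcal T$ rooted at the level-zero lattices. The edges that change level are
$$\operatorname{parent}(L)\to L,\qquad L\to\ell^{-1}\operatorname{parent}(L).\tag{2.1}$$
In particular $\mathcal X$ is connected.

An isomorphism $\psi:(E_L,P_L)\to(E_{L'},P_{L'})$ corresponds to an element $u=\phi_{L'}^{-1}\psi\phi_L\in\Gamma$ with $uL=L'$. The edges leaving $(E_L,P_L)$ correspond bijectively to those leaving $L$. The source of an edge entering $(E_L,P_L)$ also comes from a lattice, because $\ell$-isogenies become invertible after inverting $\ell$. So the vertices of the component are the $\Gamma$-orbits of vertices of $\mathcal X$. Stabilizers of lattices lie in $\mathcal O^\times$, and $-1$ acts trivially. This proves the first two assertions.

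In the regular case, $\mathcal O[1/\ell]^\times/\{\pm1\}$ acts freely on the roots and respects parents. Identify one tree in each orbit with $\mathcal T$, and transport this identification by the group. The vertex set of $\mathcal X$ becomes $I\times\mathcal T$. The group acts by translations of $I$, and $\ell^{-1}$ acts as $+z$. Now (2.1) gives the last assertion. ∎

The next lemma is the ring class field argument of [BCP, GGK].

**Lemma 6.** *Let $\mathcal O$ have discriminant $<-4$ and conductor prime to $\ell$. Let $d\geq 0$, with $(\ell,d)\ne(2,0)$. For a positive density of $p$, there is an ordinary $E/\mathbb F_p$ with $\operatorname{End}E=\mathcal O$ whose components have depth $d$.*

*Proof.* Let $H_i$ be the ring class field of $\mathbb Z+\ell^i\mathcal O$. By the class number formula for orders [Co, Theorem 7.24], $[H_{d+1}:H_d]$ is $\ell-\varepsilon$ if $d=0$ and $\ell$ otherwise. So it exceeds $1$. By Chebotarev's theorem, a positive density of $p$ split completely in $H_d$ but not in $H_{d+1}$. Apply (F1) and (F2). ∎

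## 3. Proof of Theorem 1

**Lemma 7.** *Suppose $\varepsilon=1$, $P$ has order $M$, and $\Lambda(E,P)=\Lambda(r,h,c)$. Then $r\mid\operatorname{ord}_M(\ell)\mid12r$. Moreover $\mathfrak l^h$ has a generator $\alpha$ with $\alpha P=\ell^cP$. Its trace $t$ satisfies*
$$\ell\nmid t,\qquad t^2<4\ell^h,\qquad \ell^{2c}-t\ell^c+\ell^h\equiv0\pmod M.$$

*Proof.* We have $(j,j)\in\Lambda(E,P)$ if and only if $\ell^jP\in\mathcal O^\times P$. As $|\mathcal O^\times|$ divides $12$, the first claim follows.

Choose $u\in\Gamma$ generating $\mathfrak l^h\ell^{-c}$, and put $\alpha=\ell^cu$. Then $\alpha\in\mathfrak l$ and $\bar\alpha\notin\mathfrak l$. Hence $\ell\nmid t$, and $\alpha\notin\mathbb Z$, so $t^2<4\ell^h$. Finally apply $\alpha^2-t\alpha+\ell^h=0$ to $P$. ∎

**(1) ⇒ (2).** A coloured digraph $C(\Lambda)$ determines $\Lambda$, as the stabilizer in $\mathbb Z^2$ of any vertex. So $\Lambda=\Lambda(E,P)$ with $\mathcal O^\times=\{\pm1\}$. Take $\alpha,t$ from Lemma 7. The first sentence of its proof gives (S1). Since $t^2-4\ell^h\le\operatorname{disc}\mathcal O<-4$, we get (S2).

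The ring $\mathbb Z[\alpha]$ acts on $P$ through $\theta$. If $\beta$ violated (S3), then $\beta\mathcal O=\mathfrak l^{h/n}$ and $\beta P=\pm\ell^jP$ for some $j$. Thus $(h/n-j,-j)\in\Lambda$. This is impossible, because $h$ divides $a-b$ for every $(a,b)\in\Lambda$.

**(2) ⇒ (3).** Put $\mathcal O=\mathbb Z[\alpha]$. Its discriminant is less than $-4$ and prime to $\ell$. The prime $\ell$ splits as $\mathfrak l\bar{\mathfrak l}$ with $\mathfrak l=(\ell,\alpha)$, and $\alpha\mathcal O=\mathfrak l^h$.

Take $p\nmid M$ and $E$ from Lemma 6. Let $P$ correspond to $\alpha-\ell^{h-c}$ under $E[M]\cong\mathcal O/M\mathcal O$. Then $P$ has order $M$. By (S2), $(\alpha-\ell^c)(\alpha-\ell^{h-c})\equiv0\pmod M$, so $\alpha P=\ell^cP$.

Together with (S1), this shows that $\Lambda(E,P)$ contains $\Lambda$ and has the form $\Lambda(r,h',c')$ with $h'\mid h$. Lemma 7 gives a generator $\beta$ of $\mathfrak l^{h'}$ with $\theta(\beta)=\ell^{c'}$. Since $\beta^{h/h'}=\pm\alpha$, condition (S3) forces $h'=h$. Hence $\Lambda(E,P)=\Lambda$, and Proposition 5 applies.

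**(3) ⇒ (1)** is immediate.

**The non-split types.** Here, and for Theorem 2(b), we need a modulus satisfying (S1).

**Lemma 8.** *If $(\ell,r)\ne(2,2)$, some $M\le\ell^{S(r)}$ satisfies (S1). If $(\ell,r)=(2,2)$, then $M=5$ does.*

*Proof.* Let $M$ be the least common multiple of the numbers $\ell^w-1$, where $w$ runs over the prime powers exactly dividing $r$. Then $\operatorname{ord}_M(\ell)=r$. So (S1) can fail only if $r$ is even and $\ell^{r/2}\equiv-1\pmod M$.

For the even $w$, this gives $\ell^w-1\mid\ell^{w/2}+1$, so $\ell=w=2$. For an odd $w$, it gives $\ell^w-1\mid2$, which is impossible. Hence $(\ell,r)=(2,2)$, and there $M=5$ works. ∎

Now let $\varepsilon\ne1$ and $\Lambda=n\mathbb Z$. By Proposition 5 and Lemma 6, it suffices to specify $\mathcal O$ and $P$.

* If $\varepsilon=-1$, take any maximal order of discriminant $<-4$ in which $\ell$ is inert. Take $P$ of order $M$, where $M$ satisfies (S1) with $r=n$.
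* If $\varepsilon=0$ and $n=2r$, take a maximal order of discriminant $<-4\ell$ in which $\ell$ ramifies. Then $\mathfrak l$ is not principal, so $\mathcal O[1/\ell]^\times=\pm\ell^{\mathbb Z}$. Take $P$ of order $M$ satisfying (S1).
* If $\varepsilon=0$ and $n$ is odd, take $\mathcal O=\mathbb Z[x]$ with $x=\sqrt{-\ell}$. Let $P$ correspond to $\bar x^n-1\in\mathcal O/(1+\ell^n)$. Its annihilator is $(x^n-1)$, so $\Lambda(E,P)=j\mathbb Z$ with $j\mid n$. Then $x^n-1$ divides $x^j\pm1$. Taking norms gives $1+\ell^n\le1+\ell^j$, so $j=n$. ∎

## 4. Proof of Theorem 2

**Lemma 9.** *If $M$ satisfies (S1) and $M^2\le4(\ell^h-\ell^{h/2})$, then for every $c$ there is a solution $(M,t)$. The inequality holds whenever $M\le\ell^{h/2}$.*

*Proof.* Let $t_0\in[0,M)$ represent $\ell^c+\ell^{h-c}$. One of $t_0$ and $t_0-M$ is prime to $\ell$; call it $t$. Then
$$|\operatorname{disc}\mathbb Z[\alpha]|=4\ell^h-t^2\ge4\ell^{h/2}>4,$$
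so (S2) holds.

Suppose $\beta\in\mathbb Z[\alpha]$ and $\beta^n=\pm\alpha$ with $n\ge2$. Then $\mathbb Z[\beta]=\mathbb Z[\alpha]$. Also $\operatorname{tr}\beta\ne0$, because $\alpha$ is neither real nor purely imaginary. Therefore
$$|\operatorname{disc}\mathbb Z[\alpha]|=4\ell^{h/n}-(\operatorname{tr}\beta)^2<4\ell^{h/2},$$
a contradiction. So (S3) holds. The last claim follows from $\ell^{h/2}>4/3$. ∎

**(b)** Combine Lemmas 8 and 9. In the exceptional case $(\ell,r)=(2,2)$ we have $h\ge4$, and $5^2\le4(16-4)$.

**(a)** Let $\sqrt X<\ell\le X$. Suppose $\ell$ has order $2r$ modulo some prime $q\le X^{1/4}$. Then $M=q$ satisfies (S1) and $M\le\ell^{h/2}$, so Lemma 9 applies.

An exceptional $\ell$ in this range therefore avoids $\omega(q)$ residue classes modulo each prime $q\le X^{1/4}$. Counting the zero class, $\omega(q)=1+\varphi(2r)$ if $q\equiv1\pmod{2r}$, and $\omega(q)=1$ otherwise. The upper bound sieve [HR, Theorem 2.2] and Mertens' theorem in progressions bound the number of such integers by
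$$\ll_r X\prod_{q\le X^{1/4}}\Bigl(1-\frac{\omega(q)}q\Bigr)\ll_r\frac X{(\log X)^2}.$$

**(c)** Fix any ordinary $E/k$, with $\mathcal O=\operatorname{End}E$ of conductor $f$ in $K$. Choose distinct primes $N_0,N_1,N_2\equiv1\pmod{rh}$ that split in $K$ and do not divide $6pf$. Choose primes $\mathfrak n_i\mid N_i$ of $\mathcal O$, and put $N=N_0N_1N_2$ and $\mathfrak n=\mathfrak n_0\mathfrak n_1\mathfrak n_2$. By (F1), there is $P$ of order $Np^m$ whose $N$-part has annihilator $\mathfrak n$.

Embed $\mathbb Z^2/\Lambda$ in $\{1\}\times(\mathcal O/\mathfrak n_1)^\times\times(\mathcal O/\mathfrak n_2)^\times\subset(\mathcal O/\mathfrak n)^\times$. Let $a_1,a_2$ be the images of the two generators. By equidistribution of primes in ray classes, a positive density of primes have the form $\ell=x\bar x$ with
$$x\equiv1\pmod{fp^m\mathcal O_K},\qquad x\equiv a_1,\quad\bar x\equiv a_2\pmod{\mathfrak n}.$$
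For all but finitely many of them, $\ell$ splits and $E$ lies in components of depth zero.

The elements of $\mathcal O[1/\ell]^\times$ are the $ux^a\bar x^b$ with $u\in\mathcal O^\times$. If such an element fixes $P$, then $u\equiv1\pmod{\mathfrak n_0}$, so $u=1$. The element $x^a\bar x^b$ fixes $P$ exactly when $(a,b)\in\Lambda$. Thus $\Lambda(E,P)=\Lambda$. ∎

## 5. Proof of Theorem 3

First we show that forgetting colours loses almost nothing.

**Lemma 10.** *If $(2,-2)\notin\Lambda$, every digraph isomorphism $C(\Lambda)\to C(\Lambda')$ either preserves all colours or swaps them all.*

*Proof.* The hypothesis says that the four directed walks of length two from a vertex have three distinct endpoints. The same then holds in $C(\Lambda')$. In both graphs, two consecutive edges have the same colour exactly when they form the only such walk between their endpoints. The isomorphism preserves this relation, and the graphs are strongly connected. ∎

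Hence an $\ell$-crater not containing $(2,-2)$ equals some $\Lambda(E,P)$. Only $O(X)$ lattices of index at most $X$ contain $(2,-2)$, since $\mathbb Z\times\mathbb Z/2$ has at most three subgroups of each finite index.

**(a)** The hypothesis gives $\operatorname{lcm}(a,b)>2$, so Lemma 10 applies. Suppose $a\mathbb Z\times b\mathbb Z=\Lambda(E,P)$, with $P$ of order $M$. Then $r=\operatorname{lcm}(a,b)\le M$ by Lemma 7. Some generator $\gamma$ of $\mathfrak l^a$ fixes $P$. So $M$ divides the positive integer $\operatorname{Nm}(\gamma-1)\le(1+\ell^{a/2})^2$, a contradiction.

**(c)** In a component of $G_{\ell'}(k,M)$ of depth zero, all out-degrees are at most $2$. In positive depth, the out-degree is $1$ at the deepest level and $\ell'+1$ elsewhere. So an isomorphism with $V_1(\Lambda,\ell,d)$ forces $\ell'=\ell$. It also preserves the crater, which consists of the vertices farthest from those of out-degree $1$.

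**(b), lower bound.** Fix $n$ and put $y=(X/4n)^{1/(n+1)}$. There are $\gg_n(y/\log y)^n$ products $r$ of $n$ distinct primes at most $y$. Each has $S(r)\le ny$ and $X/r\ge4ny$.

By Theorem 2(b), every $\Lambda(r,h,c)$ with $2ny\le h\le X/r$ is an $\ell$-crater. This gives $\gg X$ lattices for each $r$. Thus $R_\ell(X)\gg_n X^{2-1/(n+1)}(\log X)^{-n}$, and $n$ is arbitrary.

**(b), upper bound.** It suffices to count the lattices $\Lambda(r,h,c)$ of the form $\Lambda(E,P)$ with $rh\le X$. Implied constants may depend on $\ell$. Let $P^+(r)$ be the largest prime factor of $r$, with $P^+(1)=1$, and put
$$y_h=\max\bigl(\ell^{8h},(\log X)^4\bigr).$$

*Step 1: few prime powers have small order.* Fix $h$ and $t$ with $\ell\nmid t$ and $t^2<4\ell^h$, and let $\alpha$ be a root of $x^2-tx+\ell^h$. Consider pairs $(Q,a)$, where $Q$ is a prime power prime to $\ell$, and $a\in\langle\ell\rangle\subset(\mathbb Z/Q)^\times$ is a root of this polynomial. We claim that, for $Y\geq1$,
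$$\#\{(Q,a):\operatorname{ord}_Q(\ell)\le Y\}\ll h\,\ell^{h/2}\,Y^{3/2}.\tag{5.1}$$

We use the pigeonhole argument familiar from work on Artin's conjecture [GM]. Two of the elements $a^i\ell^j$ with $0\le i,j\le\sqrt Y$ coincide. After cancelling common factors, the map $\mathbb Z[\alpha]\to\mathbb Z/Q$, $\alpha\mapsto a$, kills an element
$$\eta=\alpha^i\ell^j-\alpha^{i'}\ell^{j'},\qquad (i,j)\ne(i',j'),\quad\min(i,i')=\min(j,j')=0,$$
with all exponents at most $\sqrt Y$. There are $O(Y)$ such elements. Each is nonzero, because the ideals $(\alpha)=\mathfrak l^h$ and $(\ell)=\mathfrak l\bar{\mathfrak l}$ are multiplicatively independent.

Now $Q$ divides $\operatorname{Nm}\eta\le4\ell^{(h+2)\sqrt Y}$, which has $O(h\sqrt Y)$ prime power divisors. So there are $O(hY^{3/2})$ values of $Q$.

A nonzero integer $D$ has at most $4|D|^{1/2}$ square roots modulo a prime power. Since $(2a-t)^2\equiv t^2-4\ell^h\pmod Q$, each $Q$ admits $O(\ell^{h/2})$ values of $a$. This proves (5.1).

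*Step 2: lattices with $P^+(r)>y_h$.* Take $M$ and $t$ from Lemma 7. The prime $P^+(r)$ divides $\operatorname{ord}_M(\ell)$. Hence some prime power $Q\mid M$ has $e:=\operatorname{ord}_Q(\ell)>y_h$. The pair $(Q,\ell^c)$ is of the kind counted in Step 1.

Given this pair, we have $e\mid12r$, and $c$ is determined modulo $e$. Since $e\le12X$, there are $O(X^2/e^2)$ choices of $(r,c)$. Sum (5.1) over dyadic ranges of $e>y_h$ and over the $O(\ell^{h/2})$ values of $t$. For fixed $h$, the number of lattices is
$$\ll h\,\ell^hX^2y_h^{-1/2}\le h\,\ell^{-h}X^2/\log X,$$
because $y_h^{1/2}\ge\ell^{2h}\log X$. The sum over $h$ is $O(X^2/\log X)$.

*Step 3: lattices with $P^+(r)\le y_h$.* Each $r$ belongs to at most $X$ lattices of index at most $X$. So it suffices to show that $O(X/\log X)$ values of $r$ arise. We use the bound [Te, Chapter III.5, Theorem 1]
$$\#\{r\le x:P^+(r)\le y\}\ll x\exp\Bigl(-\frac{\log x}{2\log y}\Bigr)\qquad(x,y\ge2).$$
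It disposes of the $r$ with $P^+(r)\le(\log X)^4$.

The remaining $r$ satisfy $\log P^+(r)\le8h\log\ell\le8X(\log\ell)/r$. If $X^{1/(j+1)}<P^+(r)\le X^{1/j}$ with $j\ge1$, then
$$r\le x_j:=8(j+1)X\log\ell/\log X.$$
As $x_j\ge\sqrt X$, there are $O(x_j\exp(-j/4))$ such $r$. The sum over $j$ is $O(X/\log X)$. ∎

## 6. Proof of Theorem 4

### The coverings

The description of vertices in Proposition 5 shows that each $C_{m+1}\to C_m$ is surjective. So we can choose $(E,P_m)\in C_m$ with $pP_{m+1}=P_m$. Let $\Gamma_m$ be the stabilizer of $P_m$ in $\mathcal O[1/\ell]^\times$. Then
$$\Gamma_m=\{u\in\Gamma_1:\iota(u)\equiv1\pmod{p^m}\}.$$
The group $\Gamma_1$ embeds in $1+p\mathbb Z_p$, so it is torsion-free. It therefore acts freely on $\mathcal X$, and $C_m=\mathcal X/\Gamma_m$. This holds also for $j=0,1728$.

The homomorphism $\rho=p^{-m_0}\log\circ\,\iota:\Gamma_1\to\mathbb Z_p$ is injective with dense image. We have $\Gamma_m=\Gamma_1$ for $m\le m_0$, and $\Gamma_{m_0+i}=\rho^{-1}(p^i\mathbb Z_p)$. This proves (a).

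### Reduction to a determinant

Let $R=\mathbb Z[\Gamma_1]$, a Laurent polynomial ring. Let $\mathcal M_i$ be the free abelian group on the level-$i$ vertices of $\mathcal X$. It is a free $R$-module of finite rank. The Laplacian $\Delta$ of the undirected graph underlying $\mathcal X$ is an $R$-linear operator on $\bigoplus_i\mathcal M_i$.

Let $f(T)\in\mathbb Z_p[[T]]$ be the image of $\det_R\Delta$ under $\gamma\mapsto(1+T)^{\rho(\gamma)}$. This is the determinant of the voltage Laplacian of the tower. By [MV, Theorem 6.1], in the form stated in [AMMT, §2],
$$\mu=\mu(f),\qquad\lambda=\lambda(f)-1.$$
Here $p^{\mu(f)}$ is the exact power of $p$ dividing $f$, and $\lambda(f)$ is the order at $T=0$ of $p^{-\mu(f)}f \bmod p$.

For a Laurent polynomial, let $v$ denote the least $p$-adic valuation of its coefficients. It is a valuation, by Gauss's lemma.

The series $(1+T)^a$, for distinct $a\in\mathbb Z_p$, are linearly independent modulo $p$. Indeed, finitely many such $a$ remain distinct modulo some $p^s$, and $\mathbb F_p[T]/(T^{p^s})=\mathbb F_p[\mathbb Z/p^s]$. (Independence of this kind also underlies Sinnott's proof of the Ferrero–Washington theorem.) Since $\rho$ is injective, we obtain
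$$\mu=v(\det\nolimits_R\Delta).$$

### Eliminating the trees

Write $I$ multiplicatively, and let $z$ act on all lattices by $L\mapsto\ell^{-1}L$. We identify $\mathcal M_0$ with $\mathbb Z[I]$, which has rank $n$ over $R$. Put
$$W=2+z+z^{-1},\qquad H=\sum_{s\in\Sigma}(s+s^{-1}),\qquad\sigma=2(\ell+1).$$

If $d=0$, then $\Delta$ is multiplication by $G=2(1+\varepsilon)-H$.

Suppose $d\ge1$. Let $A$ send a lattice to the sum of its children, and let $B$ send it to its parent. By (2.1), $\Delta$ is block tridiagonal. Its diagonal blocks are $\sigma-H,\sigma,\dots,\sigma,2$, and its off-diagonal blocks are $-(1+z^{-1})A$ and $-(1+z)B$. Both $A$ and $B$ commute with $z$. The composite $BA$ is $\ell-\varepsilon$ on $\mathcal M_0$, and is $\ell$ on $\mathcal M_i$ for $0<i<d$.

Define polynomials in $W$ by
$$F_0=1,\qquad F_1=2,\qquad F_{j+1}=\sigma F_j-\ell WF_{j-1}.$$
At $z=1$ we have $W=4$ and $F_j=2^j$. So $F_j$ is nonzero in $\mathbb F_p[z^{\pm1}]$. Each $\mathcal M_i/p$ is free over this ring, so $F_j$ is injective on it. Hence $v(\det_R(F_j\mid\mathcal M_i))=0$.

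Take successive Schur complements over $\operatorname{Frac}R$, starting at level $d$. The pivot at level $d+1-j$ is $F_j/F_{j-1}$, since $\sigma-\ell WF_{j-1}/F_j=F_{j+1}/F_j$. The final block, at level zero, is $G/F_d$, where
$$G=(\sigma-H)F_d-(\ell-\varepsilon)WF_{d-1}.$$

Thus, for every $d$, we have $\mu=v(\det_R(G\mid\mathbb Z[I]))$. Since $\mathbb F_p[I]$ is a domain, multiplication by $p^{-v(G)}G$ has nonzero determinant modulo $p$. Therefore
$$\mu=n\,v(G).$$

### Computing $v(G)$

Suppose $\varepsilon\ge0$. Grade $\mathbb Z[I]$ modulo $2$, with the steps in $\Sigma$ odd. Then $W$ is even, so the odd part of $G$ is $-HF_d$. This is nonzero modulo $p$. Hence $\mu=0$.

Suppose $\varepsilon=-1$, so that $d\geq1$ and $G=(\ell+1)(2F_d-WF_{d-1})$. The polynomials $2F_j-WF_{j-1}$ satisfy the same recurrence as the $F_j$. For $j=1,2$ they equal $4-W$ and $\sigma(4-W)$. By induction,
$$G=(\ell+1)(4-W)U_d,\qquad U_d=\sum_{0\le i<d/2}\binom{d-1-i}{i}\sigma^{d-1-2i}(-\ell W)^i .$$
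As $W$ is transcendental over $\mathbb F_p$, the valuation $v(U_d)$ is the least valuation of the coefficients of this polynomial in $W$. There are three cases.

* If $p\nmid\ell+1$, the constant coefficient is a $p$-adic unit, so $v(U_d)=0$.
* If $d$ is odd, the leading coefficient is a $p$-adic unit, so $v(U_d)=0$.
* If $d=2g$ and $p\mid\ell+1$, the coefficients are, up to units, $\binom{g+s}{2s+1}\sigma^{2s+1}$ for $0\le s<g$. The numerator $(g+s)\cdots(g-s)$ is divisible by $g$, and $v_p((2s+1)!)\le s$. So each valuation is at least
$$v_p(g)-s+(2s+1)v_p(\sigma)\ge v_p(g)+v_p(\sigma),$$
with equality for $s=0$. Hence $v(U_d)=v_p(d)+v_p(\ell+1)$.

This proves (b).

### The bound for $\lambda$

Let $\varepsilon=1$ and $d=0$. Then $G=4-x-x^{-1}-y-y^{-1}$, where $\Sigma=\{x,y\}$. Its determinant over $R$ is the product of its twists by the $n$ characters $\chi$ of $I/\Lambda(E,P_1)$.

Extend $\rho$ to a homomorphism $I\to\mathbb Q_p$. Choose $j\ge0$ so that $(a,b)=p^j(\rho(x),\rho(y))$ lies in $\mathbb Z_p^2\setminus p\mathbb Z_p^2$. As power series in $w-1$,
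$$f(w^{p^j}-1)=\prod_\chi g_\chi,\qquad g_\chi=4-\chi(x)w^a-\chi(x)^{-1}w^{-a}-\chi(y)w^b-\chi(y)^{-1}w^{-b}.$$

Reduce $g_\chi$ to $\bar{\mathbb F}_p[w]/(w^p-1)$. The result has at most five terms, and it is nonzero. Indeed, if $a$ and $b$ are both units, the constant term is $4$. If only one is a unit, say $a$, the coefficient of $w^a$ is $-\chi(x)$.

A nonzero polynomial of degree less than $p$ with $s$ terms vanishes at $w=1$ to order less than $s$. To see this, apply $(w\,d/dw)^i$ for $0\le i<s$ and use the Vandermonde determinant. Since $w^p-1=(w-1)^p$, the reduction of each $g_\chi$ therefore has order at most $4$ at $w=1$. Hence $p^j\lambda(f)\le4n$, and $\lambda\le4n-1$.

Finally fix $k$ and $N$. There are finitely many ordinary $j$-invariants in $k$. If $\ell$ divides none of the discriminants of their endomorphism rings, every non-isolated component has $d=0$ and $\varepsilon=1$. Then $\mu=0$ and $\lambda\le4n-1$. Here $n$ is at most the number of vertices of $G_\ell(k,Np)$, which does not depend on $\ell$.

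Each of the finitely many other $\ell$ gives finitely many towers up to isomorphism, because $(E,P_1)$ determines $\mathcal X$ and every $\Gamma_m$. This proves (c). ∎
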